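\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\ex}{ex}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{\bf The codegree threshold of $K_4^-$ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ex_2(n,K_4^-)$ be the largest minimum codegree of an $n$-vertex $3$-graph in which every four vertices span at most two edges. Falgas-Ravry, Pikhurko, Vaughan and Volec proved that for large $n$ it lies between $n/4-O(n^{0.275+o(1)})$ and $(n+1)/4$, and asked for tournaments showing that the error term is bounded. We construct such tournaments, and so obtain
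\[\ex_2(n,K_4^-)=\frac n4+O(1).\]
We also lower the upper bound to $n/4-1$ for large $n$ divisible by $4$, and show that this is the exact value for all large multiples of a fixed integer. The threshold is thereby determined on a set of positive density, with no hypothesis on the existence of Hadamard matrices.\\
\textbf{Mathematics classification codes:} 05C65; 05C20; 05B20.
\end{abstract}

\section{Introduction}

How many edges can a $3$-graph have through every pair of vertices before a given subgraph must appear? For $K_4^-$, the $3$-graph with four vertices and three edges, Nagle~\cite{Nagle} conjectured the asymptotic answer, and Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV} proved it. Their exact results depend on skew Hadamard matrices, whose existence in general is a long-standing open problem. In this paper we sharpen their upper bound and give a construction that avoids this problem. We begin by fixing some notation.

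\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and identify a $3$-graph with its set of edges. The \emph{codegree} $d(x,y)$ of two vertices of a $3$-graph $G$ counts the edges containing both, and $\delta_2(G)$ is the least codegree in $G$. The \emph{codegree threshold} $\ex_2(n,F)$ is the largest value of $\delta_2(G)$ among $n$-vertex $3$-graphs $G$ with no copy of $F$.

For a tournament $T$, let $C(T)$ be the $3$-graph formed by its cyclic triangles. This construction is due to Erd\H{o}s and Hajnal~\cite{EH}, and it is always $K_4^-$-free. Following~\cite{FPVV}, let $t(n)$ be the maximum of $\delta_2(C(T))$ over all tournaments on $n$ vertices. Thus $t(n)\le \ex_2(n,K_4^-)$.

A \emph{Hadamard matrix} of order $h$ is an $h\times h$ matrix $H$ with entries $\pm1$ and $HH^{\mathsf T}=hI$. It is \emph{skew} if $H+H^{\mathsf T}=2I$. By a \emph{(skew) Hadamard order} we mean a multiple of $4$ that is the order of such a matrix. Kronecker products show that a product of Hadamard orders is a Hadamard order. A \emph{Paley number} is an integer $p+1$ with $p\equiv3\pmod4$ prime. Every Paley number is a skew Hadamard order~\cite{Paley}.

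\subsection{Results}

Our starting point is the following theorem. Numbered references to~\cite{FPVV} follow its arXiv version.

\begin{theorem}[{\cite[Theorem 1.6 and Section 6.1]{FPVV}}]\label{thm:old}
For all sufficiently large $n$,
\[\frac n4-O\big(n^{0.275+o(1)}\big)\le \ex_2(n,K_4^-)\le\left\lfloor\frac{n+1}4\right\rfloor.\]
The upper bound is attained at $n=4k+2$ and $n=4k+3$ if $4k+4$ is a skew Hadamard order, and at $n=4k+3$ this condition is also necessary.
\end{theorem}

The same authors posed a weakening of Seberry's conjecture, which asserts that every positive multiple of $4$ is a skew Hadamard order.

\begin{problem}[{\cite[Problem 6.1]{FPVV}}]\label{prob:old}
Prove that $t(n)\ge n/4-C$ for an absolute constant $C$.
\end{problem}

We first show that the upper bound in Theorem~\ref{thm:old} is never attained at large multiples of $4$.

\begin{theorem}[Upper bound]\label{thm:upper}
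If $n$ is a sufficiently large multiple of $4$, then $\ex_2(n,K_4^-)\le n/4-1$.
\end{theorem}

Most of the paper is devoted to a matching construction.

\begin{theorem}[Construction]\label{thm:construction}
If $n$ is a sufficiently large multiple of $2^{23}3^3$, then $t(n)\ge n/4-1$.
\end{theorem}

Together these give our main result, which solves Problem~\ref{prob:old}. We have not optimised the constants.

\begin{theorem}[Codegree threshold]\label{thm:main}
For all sufficiently large $n$,
\[\frac n4-2^{28}\le t(n)\le\ex_2(n,K_4^-)\le
\begin{cases}
\frac n4-1&\text{if } 4\mid n,\\[2pt]
\left\lfloor\frac{n+1}4\right\rfloor&\text{otherwise.}
\end{cases}\]
If in addition $2^{23}3^3$ divides $n$, then $\ex_2(n,K_4^-)=t(n)=n/4-1$.
\end{theorem}

For $4\mid n$, two possible values were left in~\cite[Corollary 1.7]{FPVV} even under Seberry's conjecture. Since $t(n)\ge n/4-1$ for every skew Hadamard order $n$ by~\cite[Proposition 4.4]{FPVV}, Theorem~\ref{thm:upper} decides between them.

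\begin{corollary}\label{cor:seberry}
If $n$ is a sufficiently large skew Hadamard order, then $\ex_2(n,K_4^-)=n/4-1$.
\end{corollary}

\subsection{Background}

General properties of codegree thresholds were established by Mubayi and Zhao~\cite{MZ}. Exact values are known for few $3$-graphs, among them the Fano plane~\cite{Keevash} and $F_{3,2}$~\cite{FMPV}. For $K_4^-$ we know of no improvement on the general bounds of Theorem~\ref{thm:old}. At certain special orders $n=4k+1$ the upper bound is attained by \emph{near-homogeneous} tournaments, in which every arc lies in $k$ or $k+1$ cyclic triangles; see Tang, Chen and Zhang~\cite{TCZ}, who also consider variants of even order.

The lower bound in Theorem~\ref{thm:old} is obtained by deleting vertices from a tournament given by a skew Hadamard matrix, so it is governed by the gaps between known skew Hadamard orders. There has been recent progress on the asymptotic existence of ordinary and symmetric Hadamard matrices; see~\cite{Asymptotic} and~\cite[Section 5]{Survey}. Less is known in the skew case. The survey~\cite{Survey} lists as open even the question of whether every odd number becomes a skew Hadamard order when multiplied by some power of $2$.

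We do not construct new Hadamard matrices. Instead we use the fact that a lower bound on codegrees only requires inner products of rows to be bounded \emph{above}. In our matrices most pairs of rows are orthogonal and a few have a very negative inner product. This leaves enough freedom to combine Hadamard matrices of many different orders.

Two classical devices appear in the construction. Rank-one blocks made from the rows of a Hadamard matrix come from the work of Kharaghani~\cite{Kharaghani}. Back-circulant blocks are a standard means of achieving skew symmetry, as in the array of Goethals and Seidel~\cite{GS}. The arithmetic input consists of theorems of Koukoulopoulos~\cite{Kouk} and of Matom\"aki, Shao, Tao and Ter\"av\"ainen~\cite{MSTT}. Theorem~\ref{thm:upper} rests on the structural results of~\cite{FPVV}, and hence on their flag algebra computation, while Theorem~\ref{thm:construction} is independent of that paper.

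\subsection{Organization of the paper}

Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}. In Section~\ref{sec:tilings} we reduce the construction of tournaments to a tiling problem. Section~\ref{sec:primes} collects the facts about Paley numbers needed to solve it. The tiling is built in Section~\ref{sec:threshold}, where we prove Theorems~\ref{thm:construction} and~\ref{thm:main}. Section~\ref{sec:remarks} discusses what remains open.

\section{The upper bound when $4$ divides $n$}\label{sec:upper}

For $3$-graphs of the form $C(T)$, the bound follows from a short count, using the fact that every link is a bipartite graph on an odd number of vertices. To extend the count to all $K_4^-$-free $3$-graphs we need the following special case of~\cite[Claim 5.14]{FPVV}.

\begin{proposition}[\cite{FPVV}]\label{prop:bad}
Let $\varepsilon>0$ and let $n$ be sufficiently large. Let $G$ be a $K_4^-$-free $3$-graph on $[n]$ with $\delta_2(G)\ge n/4$, and let $T$ be a tournament on $[n]$ maximising $|G\cap C(T)|$. Then every pair of vertices lies in at most $\varepsilon n$ edges of $G\setminus C(T)$.
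\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $n=4k$ be large, and suppose that $G$ is a $K_4^-$-free $3$-graph on $[n]$ with $\delta_2(G)\ge k$. Take $T$ from Proposition~\ref{prop:bad} with $\varepsilon=1/28$, and put $B=G\setminus C(T)$ and $M=C(T)\setminus G$.

We first show that $|M|\ge2|B|$, by the double count that ends~\cite[Section 5]{FPVV}. Let $xyz\in B$, where $x\to y\to z$ and $x\to z$ in $T$. At least $k-n/28=3n/14$ vertices $w$ satisfy $wxz\in G\cap C(T)$, and for each of them $z\to w\to x$. If $w\to y$ then $wyz$ is cyclic, and otherwise $wxy$ is cyclic. This cyclic triple lies in $M$, because $G$ already contains $xyz$ and $wxz$. So every triple of $B$ shares a pair with at least $3n/14$ triples of $M$. Every triple of $M$ shares a pair with at most $3n/28$ triples of $B$, and hence $|M|\ge2|B|$.

Now fix a vertex $x$, and let $N$ be the larger of its in- and out-neighbourhoods in $T$. Since $n-1$ is odd, $|N|\ge2k$, and so $\sum_{y\in N}d(x,y)\ge2k^2$. This sum counts each edge of $G\cap C(T)$ through $x$ exactly once, and each edge of $B$ through $x$ at most twice. Summing over $x$ gives $3|G\cap C(T)|+6|B|\ge8k^3$. Therefore
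\[|C(T)|=|G\cap C(T)|+|M|\ge|G\cap C(T)|+2|B|\ge\frac{n^3}{24}.\]
However, writing $d^+(x)$ for the out-degree of $x$, convexity gives
\[|C(T)|=\binom n3-\sum_x\binom{d^+(x)}2\le\frac{n^3-n}{24},\]
a contradiction.
\end{proof}

\section{Tournaments with large codegree and tilings}\label{sec:tilings}

\subsection{From matrices to tournaments}

\begin{lemma}\label{lem:matrices}
Let $W$ be a set of size $m$. Let $A_0,A_1,A_2$ be skew-symmetric $W\times W$ matrices with entries in $\{0,\pm1\}$, exactly one of which is non-zero in each off-diagonal position. Put $\Gamma_r=A_rA_r^{\mathsf T}$, and suppose that
\begin{enumerate}[(i)]
\item every row of $A_0$ has sum zero;
\item $\Gamma_1(v,w)=0$ and $\Gamma_0(v,w)+|\Gamma_2(v,w)|\le0$ whenever $v\ne w$;
\item $\Gamma_0(v,v)\le\Gamma_1(v,v)$ and $\Gamma_0(v,v)+\Gamma_1(v,v)\le\Gamma_2(v,v)$ for every $v$.
\end{enumerate}
Then $t(4m)\ge m-1$.
\end{lemma}

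\begin{proof}
Define three functions on $\Z_4$ by their lists of values:
\[f_0=(1,1,1,1),\qquad f_1=(1,-1,1,-1),\qquad f_2=(1,1,-1,-1).\]
Our vertex set is $W\times\Z_4$, and we call the sets $\{v\}\times\Z_4$ \emph{fibres}. For $x=(v,i)$ and $y=(w,j)$, put
\[S_{xy}=\sum_{r=0}^2A_r(v,w)f_r(i+j).\]
The matrix $S$ is skew-symmetric. It vanishes inside the fibres and is $\pm1$ elsewhere, and by (i) its rows have sum zero. Between fibres, orient $x\to y$ when $S_{xy}=1$. Inside each fibre, orient $(v,i)\to(v,i+1)$ for all $i$, and orient the other two pairs arbitrarily.

Any shift of $f_r$ is orthogonal to any shift of $f_{r'}$ when $r\neq r'$. Hence the rows of $S$ satisfy
\[\tfrac14\langle S_x,S_y\rangle=\Gamma_0(v,w)+(-1)^{i-j}\,\Gamma_1(v,w)+\cos\big(\tfrac\pi2(i-j)\big)\,\Gamma_2(v,w).\]
By (ii) and (iii), this is at most $0$ whenever $x\ne y$.

Consider an arc $x\to y$. The number of cyclic triangles $xyz$ with $z$ outside the fibres of $x$ and $y$ is
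\begin{equation}\label{eq:outside}
\frac14\sum_z(1-S_{xz})(1+S_{yz}),
\end{equation}
where $z$ runs over all vertices outside these fibres. If $v=w$, this equals $m-1-\frac14\langle S_x,S_y\rangle\ge m-1$, as required.

If $v\ne w$, then $\sum_zS_{xz}=-4A_0(v,w)$ and $\sum_zS_{yz}=4A_0(v,w)$. So~\eqref{eq:outside} is at least $m-2+2A_0(v,w)$. If $A_0(v,w)\ne0$, then $A_0(v,w)=S_{xy}=1$ and we are done. Otherwise we need one more triangle. In this case the entry of $S$ at $(v,i'),(w,j')$ is $g(i'+j')$ for some $g\in\{\pm f_1,\pm f_2\}$, and $g(i+j)=1$. No such $g$ has three consecutive values equal to $1$. If $g(i+j-1)=-1$, then $y\to(v,i-1)\to x$. If $g(i+j+1)=-1$, then $y\to(w,j+1)\to x$.
\end{proof}

\subsection{From tilings to matrices}

Suppose that $W$ is divided into three \emph{parts} $W_0,W_1,W_2$, and that each part is divided into \emph{cells}.

\begin{definition}
A \emph{tile of order $N$} consists of two families of $N$ cells each, called its \emph{sides}. The cells of a side must have equal size and lie in one part, and the two sides must lie in different parts. The \emph{weight} $\omega(U,\tau)$ of a tile $\tau$ at one of its cells $U$ is the total size of the cells on the side opposite to $U$. A \emph{tiling} is a family of tiles such that any two cells from different parts lie on opposite sides of exactly one tile.
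\end{definition}

\begin{lemma}\label{lem:tiling}
Let $m=|W|$ be sufficiently large and let $\eta>0$. Suppose there is a tiling, with tiles coloured red and blue, such that
\begin{enumerate}[(a)]
\item each $|W_i|$ is a skew Hadamard order between $0.33m$ and $0.34m$;
\item all sizes of cells and all orders of tiles are Hadamard orders;
\item each cell $U$ lies in exactly $|U|-1$ red tiles and exactly $|U|$ blue tiles;
\item for each cell $U$ there is $\omega_U>0$ such that $|\omega(U,\tau)-\omega_U|\le\eta\omega_U$ for all red tiles $\tau$ at $U$, and $|\omega(U,\tau)-4\omega_U|\le\eta\omega_U$ for all blue tiles $\tau$ at $U$;
\item every cell has size at most $(\eta\log m)^{-2}$.
\end{enumerate}
Then $t(4m)\ge m-1$.
\end{lemma}

\begin{proof}
Note that $\eta\le1/\log m$ by (e). We construct matrices satisfying Lemma~\ref{lem:matrices}. Let $A_1$ be the direct sum of the matrices $H_i-I$, where $H_i$ is a skew Hadamard matrix indexed by $W_i$. Then $\Gamma_1$ is diagonal.

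For each cell $U$, take a Hadamard matrix with columns indexed by $U$ whose first row consists of ones. Using (c), assign its rows bijectively to the blue tiles at $U$, and assign its rows other than the first bijectively to the red tiles at $U$. Choose all these bijections uniformly at random. Let $u_{U,\tau}\in\{\pm1\}^U$ be the row assigned to $\tau$.

For each tile $\tau$ with sides $\cA$ and $\cA'$, take a Hadamard matrix $H_\tau$ indexed by $\cA\times\cA'$, and extend it to $\cA'\times\cA$ by $H_\tau(U',U)=-H_\tau(U,U')$. If $v\in U$ and $w\in U'$, where $U$ and $U'$ are on opposite sides of $\tau$, place the number
\[H_\tau(U,U')\,u_{U,\tau}(v)\,u_{U',\tau}(w)\]
in position $(v,w)$ of $A_0$ if $\tau$ is red, and of $A_2$ if $\tau$ is blue. All other entries of $A_0$ and $A_2$ are zero. The three matrices are skew-symmetric, and their supports partition the off-diagonal positions. Condition (i) holds because the vectors assigned to red tiles have sum zero.

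We next compute $\Gamma_r(v,w)$ for $r\in\{0,2\}$, where $v\in U$ and $w\in U'$ are arbitrary. The columns in a cell $J$ can contribute only if $J$ is opposite to $U$ in a tile $\tau$ and opposite to $U'$ in a tile $\tau'$, both of the colour corresponding to $r$. The contribution is then
\[H_\tau(U,J)H_{\tau'}(U',J)\,u_{U,\tau}(v)\,u_{U',\tau'}(w)\,\langle u_{J,\tau},u_{J,\tau'}\rangle.\]
The last factor is $0$ if $\tau\ne\tau'$. If $\tau=\tau'$ it is $|J|$, which is constant as $J$ runs over a side of $\tau$. The rows of $H_\tau$ are orthogonal, as are its columns, so $\Gamma_r(v,w)=0$ when $U\ne U'$. When $U=U'$ we obtain
\begin{equation}\label{eq:gram}
\Gamma_r(v,w)=\sum_\tau\omega(U,\tau)\,u_{U,\tau}(v)\,u_{U,\tau}(w),
\end{equation}
where $\tau$ runs over the tiles at $U$ of the relevant colour.

Fix distinct $v,w\in U$ and put $h=|U|$. In each colour, the tiles with $u_{U,\tau}(v)u_{U,\tau}(w)=-1$ form a uniformly random set of size $h/2$. Hence $\Gamma_2(v,w)$ has mean $0$. The mean of $\Gamma_0(v,w)$ is minus the average red weight at $U$, so it is at most $-(1-\eta)\omega_U$.

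By (d), the sum~\eqref{eq:gram} is a constant minus twice the sum of $h/2$ terms, drawn without replacement from a list of numbers lying in an interval of length $2\eta\omega_U$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} and (e), it differs from its mean by more than $\omega_U/4$ with probability at most
\[2\exp\left(-\frac1{64h\eta^2}\right)\le2\exp\left(-\frac{\log^2m}{64}\right)=o(m^{-2}).\]
We may therefore fix the bijections so that no such deviation occurs. Then, for distinct $v,w$ in any cell $U$,
\[\Gamma_0(v,w)+|\Gamma_2(v,w)|\le-(1-\eta)\omega_U+\omega_U/2<0.\]
This proves (ii).

Finally, let $v\in W_i$ and put $g_r=\Gamma_r(v,v)$. Then $g_1=|W_i|-1$ and $g_0+g_2=m-|W_i|\le0.67m$. By (c) and (d) we have $g_2\ge3.9g_0$. Thus $g_0\le0.14m\le g_1$ and $g_0+g_1\le0.48m\le g_2$, which is (iii).
\end{proof}

\subsection{Tripartite graphs with prescribed degrees}

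The following lemma will be used to meet condition (c) exactly.

\begin{lemma}\label{lem:degrees}
Let $V_0,V_1,V_2$ be disjoint sets of size $k$, where $k$ is large. Suppose that each of their elements $v$ is given an integer $d(v)$ with $|d(v)-k|\le k/100$, and that each sum $D_i=\sum_{v\in V_i}d(v)$ is even. Then some tripartite graph with classes $V_0,V_1,V_2$ has degrees $d(v)$.
\end{lemma}

\begin{proof}
For $\{i,j,l\}=\{0,1,2\}$, put $e_{ij}=(D_i+D_j-D_l)/2$. These are integers in $[0.485k^2,0.515k^2]$, and $e_{ij}+e_{il}=D_i$. By rounding the numbers $d(v)e_{ij}/D_i$ up or down, we can split each $d(v)$ with $v\in V_i$ into two integers in $[0.4k,0.6k]$, whose sums over $V_i$ are $e_{ij}$ and $e_{il}$ respectively.

It remains to show that any two integer sequences $(r_a)$ and $(c_b)$ of length $k$, with equal sums and all terms in $[0.4k,0.6k]$, are the degrees of a bipartite graph. By the Gale--Ryser theorem~\cite{Gale,Ryser}, it suffices that for each $q$ the sum of any $q$ of the $r_a$ is at most $\sum_b\min(c_b,q)$. For $q\le0.4k$ the latter sum is $kq$, and for $q\ge0.6k$ it is the total sum. In between it is at least $0.4k^2$, while the former sum is at most $0.36k^2$.
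\end{proof}

\section{Paley numbers in short intervals}\label{sec:primes}

In this section $p$ and $\ell$ denote primes.

\begin{lemma}\label{lem:three}
Fix a positive multiple $D$ of $12$. Every sufficiently large multiple $m$ of $D$ is a sum of three Paley numbers, each divisible by $D$ and equal to $m/3+O(m^{0.9})$.
\end{lemma}

\begin{proof}
We use the following case of~\cite[Theorem 1.7]{MSTT}. Let $\psi_1,\psi_2,\psi_3$ be integer affine forms in two variables, with fixed and pairwise linearly independent linear parts and with constant terms $O(R)$. If they are positive on the box $(R,R+R^{0.9}]^2$, then the sum of $\prod_i\Lambda(\psi_i)$ over the integer points of the box is $(\prod_\ell\beta_\ell+o(1))R^{1.8}$. Here $\Lambda$ is the von Mangoldt function, and $(1-1/\ell)^3\beta_\ell$ is the proportion of points modulo $\ell$ at which none of the forms vanishes.

Take $R=m/(3D)$ and the forms $Du-1$, $Dv-1$ and $m-Du-Dv-1$. If $\ell\mid D$ then $\beta_\ell>1$. Otherwise $\ell\ge5$ and $\beta_\ell\ge(1-3/\ell)(1-1/\ell)^{-3}$, which is positive and equal to $1-O(\ell^{-2})$. So $\prod_\ell\beta_\ell$ is bounded away from zero. Proper prime powers contribute only $O(R^{1.4}\log^3R)$. Hence all three forms are prime at some point of the box, and adding $1$ to each gives the required numbers.
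\end{proof}

For an interval $I=(x,x+y]$, put
\[E(I;q)=\max_{\gcd(r,q)=1}\Bigg|\sum_{\substack{p\in I\\ p\equiv r\ (\mathrm{mod}\ q)}}\log p-\frac y{\varphi(q)}\Bigg|.\]
Call $I$ \emph{regular} if $x^{0.18}\le y\le x^{1/2}$ and $E(I;q)\le y/\log^5x$ for all $q\le\log^4x$. A regular interval contains
\begin{equation}\label{eq:regular}
(1+o(1))\frac{y}{\varphi(q)\log x}
\end{equation}
primes from each reduced class modulo $q$, uniformly for $q\le\log^4x$.

\begin{lemma}\label{lem:regular}
If $R^{0.19}\le y\le R^{0.49}$, then the set of $x\in[R,2R]$ for which $(x,x+y]$ is not regular has measure $O(R/\log R)$.
\end{lemma}

\begin{proof}
Koukoulopoulos~\cite[Theorem 1.2]{Kouk} proved the following. For fixed $A\ge1$ and $\varepsilon\in(0,1/3]$, if $R^{1/6+2\varepsilon}\le y\le R^{1/2}$ and $1\le Q^2\le yR^{-1/6-\varepsilon}$, then
\[\int_R^{2R}\sum_{q\le Q}E\big((x,x+y];q\big)\,dx=O\left(\frac{yR}{\log^AR}\right).\]
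Take $A=6$, $\varepsilon=0.01$ and $Q=\log^4(2R)$, and apply Markov's inequality.
\end{proof}

The next lemma will supply the sizes of the cells.

\begin{lemma}\label{lem:sums}
Let $z$ be large, let $(z-y,z]$ and $(z,z+y]$ be regular, and let $k\ge\log^3z$ be an integer. Then every multiple $\sigma$ of $4$ with $|\sigma-kz|\le ky/\log^2z$ is a sum of $k$ Paley numbers, each equal to $z+O(y)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of integers $(p+1)/4$ with $p\equiv3\pmod4$ and $z-y<p\le z+y$. Put $\alpha=\min A$ and $g=\max A-\alpha$. By~\eqref{eq:regular}, each of the two intervals contributes $\Omega(y/\log z)$ elements to $A$. So for an absolute constant $c>0$,
\begin{equation}\label{eq:ends}
4\alpha\le z-\frac{cy}{\log z}\qquad\text{and}\qquad4(\alpha+g)\ge z+\frac{cy}{\log z}.
\end{equation}

The set $A$ is not contained in one residue class modulo any prime $\ell$. For $\ell\le\log^2z$ this follows from~\eqref{eq:regular} with $q=4\ell$. For larger $\ell$, a class contains only $O(y/\log^2z)$ elements of $A$. Thus the image $A'$ of $A-\alpha$ in $\Z_g$ contains $0$, generates $\Z_g$, and has size $\Omega(g/\log z)$.

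We now make a standard application of Kneser's theorem~\cite{Kneser}. It says that the $r$-fold sumset $rA'$, with stabiliser $H$, has at least $r|A'+H|-(r-1)|H|$ elements. If $rA'\neq\Z_g$, then $H$ is a proper subgroup, so $A'$ meets at least two of its cosets, and therefore $|rA'|\ge r|A'|/2$. It follows that $rA'=\Z_g$ for some $r=O(\log z)$.

We may thus choose a sum $b$ of $r$ elements of $A$ with $\sigma/4-b\equiv(k-r)\alpha\pmod g$. Since $k\ge\log^3z$, we have $\sigma-4b=(k-r)z+O(ky/\log^2z)$. By~\eqref{eq:ends}, the integer $\sigma/4-b$ lies between $(k-r)\alpha$ and $(k-r)(\alpha+g)$. It is therefore a sum of $k-r$ terms, each equal to $\alpha$ or $\alpha+g$. So $\sigma/4$ is a sum of $k$ elements of $A$.
\end{proof}

The orders of the tiles will be built from eight Paley numbers that are nearly coprime.

\begin{lemma}\label{lem:eight}
Let $I_1,\dots,I_8$ be disjoint regular intervals with endpoints $\Theta(X)$, where $X$ is large. Then there are Paley numbers $a_s=4\alpha_s$ with $a_s-1\in I_s$, for $s\in[8]$, such that
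\begin{enumerate}[(1)]
\item $\gcd(\alpha_{s_1}-\alpha_{s_0},\alpha_{s_2}-\alpha_{s_0})=1$ whenever $s_0,s_1,s_2$ are distinct and all lie in $\{1,2,3,4\}$ or all lie in $\{5,6,7,8\}$;
\item with $P=a_1\cdots a_8$, the eight numbers $P/a_s$ have greatest common divisor $2^{17}3^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We require $\alpha_s\equiv2\pmod{36}$ for even $s$ and $\alpha_s\equiv3\pmod{36}$ for odd $s$. For each prime $5\le\ell\le1000$, choose two distinct residues modulo $\ell$ other than $0$ and $4^{-1}$. Require $\alpha_s$ to take the first for even $s$ and the second for odd $s$. These conditions confine $4\alpha_s-1$ to a reduced class modulo a constant. Choose $4\alpha_s-1$ uniformly at random among the primes of this class in $I_s$, independently for each $s$.

Call a prime $\ell>1000$ \emph{bad} if it divides two of the $\alpha_s$, or if three of the $\alpha_s$ are congruent modulo $\ell$. For $\ell\le\log^3X$, the estimate~\eqref{eq:regular} shows that $\alpha_s$ falls in any given class modulo $\ell$ with probability at most $2/\ell$. So there is a bad prime in this range with probability at most
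\[\left(\binom82+\binom83\right)\sum_{\ell>1000}\frac4{\ell^2}<\frac12.\]
For $\ell>\log^3X$, counting all integers of a class in $I_s$ shows that any given class has probability $O(1/\log^2X)$. Once $\alpha_s$ and $\alpha_{s'}$ are chosen, the non-zero integers $\alpha_s$ and $\alpha_s-\alpha_{s'}$ have $O(\log X)$ prime factors. Hence there is a bad prime in this range with probability $O(1/\log X)$. Fix an outcome with no bad prime.

Any triple in (1) contains indices of both parities, so no prime up to $1000$ divides both differences. No larger prime does, as none is bad. For (2), each prime $\ell\ge5$ divides at most one $\alpha_s$. Each of $2$ and $3$ divides exactly four of the $\alpha_s$, in each case exactly once. So the greatest common divisor is $4^7\cdot2^3\cdot3^3$.
\end{proof}

\section{The codegree threshold of $K_4^-$}\label{sec:threshold}

We first deduce the main theorem from Theorem~\ref{thm:construction}.

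\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds come from Theorems~\ref{thm:old} and~\ref{thm:upper}, and the final statement then follows from Theorem~\ref{thm:construction}. For the general lower bound, let $n'$ be the least multiple of $2^{23}3^3$ with $n'\ge n$. Deleting a vertex lowers each codegree by at most one, so
\[t(n)\ge t(n')-(n'-n)\ge \frac n4-1-(n'-n)\ge\frac n4-2^{28}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}

Put $D=2^{21}3^3$, and let $m=n/4$ be a large multiple of $D$. We construct a tiling as in Lemma~\ref{lem:tiling}. By Lemma~\ref{lem:three} we can write $m=m_0+m_1+m_2$, where each $m_i=m/3+O(m^{0.9})$ is a Paley number divisible by $D$. These will be the sizes of the parts. Set
\[X=m^{1/9},\qquad k=2\lfloor X^{1/2}\rfloor,\qquad\Delta=X^{0.24},\qquad Y=X^{0.72}.\]
All implied constants below are absolute.

The plan is to group the cells into blocks of eight types. The numbers of cells in these blocks have a bounded common divisor, which lets us reach the part sizes $m_i$ exactly. A uniform tiling of each pair of blocks then satisfies condition (c) approximately, and we correct it using tiles of slightly different orders.

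\paragraph{Choosing the parameters.}
Call $\{1,2,3,4\}$ and $\{5,6,7,8\}$ the two \emph{halves} of $[8]$. For $s\in[8]$, let $s_0<s_1<s_2$ be the other three members of the half containing $s$. Define a linear form on $\mathbb R^8$ by
\[\lambda_s(a)=24(7a_s+a_{s_0})+\tfrac14(a_{s_1}-a_{s_0})+\tfrac14(a_{s_2}-a_{s_0}).\]
Its coefficients have sum $192$. Cells of type $s$ will have size close to $k\lambda_s(a)$.

\begin{claim}\label{cl:parameters}
There are Paley numbers $a_s=4\alpha_s=\Theta(X)$ satisfying (1) and (2) of Lemma~\ref{lem:eight}, and reals $z_s$, with the following properties for all $s\in[8]$. Here $P=a_1\cdots a_8$ and $L_s=4P/a_s$.
\begin{enumerate}[(A)]
\item If $s'>s$ lies in the same half as $s$, then $a_{s'}-a_s$ is positive and $\Theta(\Delta)$.
\item We have $z_s=k\lambda_s(a)+O(X^{0.7})$, and both $(z_s-Y,z_s]$ and $(z_s,z_s+Y]$ are regular.
\item We have $\sum_{s=1}^8 15kz_sL_s=(1+O(X^{-0.8}))\,m/3$.
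\end{enumerate}
\end{claim}

\begin{proof}
For reals $x,x'=\Theta(X)$, put $\bar a_s=x+s\Delta$ and $\bar a_{s+4}=x'+s\Delta$ for $s\in[4]$. Put $z_s=k\lambda_s(\bar a)$ for $s\in[8]$. With $\bar a$ in place of $a$, the sum in (C) becomes
\[\Phi=60k^2\,\bar a_1\cdots\bar a_8\sum_{s=1}^8\frac{\lambda_s(\bar a)}{\bar a_s}.\]
Let $\kappa=60\cdot8\cdot192$. Expand $\Phi$ to first order in $\Delta/x$ and $\Delta/x'$. As it is symmetric in $x$ and $x'$, there is an absolute constant $\gamma$ such that
\[\Phi=\kappa k^2(x+\gamma\Delta)^4(x'+\gamma\Delta)^4\big(1+O(\Delta^2/X^2)\big).\]
For $x\in[X,2X]$, define $x'>0$ by
\[\kappa k^2(x+\gamma\Delta)^4(x'+\gamma\Delta)^4=m/3.\]
Since $m/k^2=\Theta(X^8)$, we have $x'=\Theta(X)$ and $-dx'/dx=\Theta(1)$.

Consider the $24$ intervals $I_s=(\bar a_s,\bar a_s+X^{0.2}]$, $(z_s-Y,z_s]$ and $(z_s,z_s+Y]$. Put $R=X$ for the first kind and $R=X^{3/2}$ for the other two, so that the lengths are $R^{0.2}$ and $R^{0.48}$ respectively. Each left endpoint is a monotone function of $x$, with values $\Theta(R)$ and with derivative of absolute value $\Theta(R/X)$. We apply Lemma~\ref{lem:regular} to the boundedly many dyadic ranges involved. It shows that all $24$ intervals are regular for every $x\in[X,2X]$ outside a set of measure $o(X)$.

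Fix such an $x$, and apply Lemma~\ref{lem:eight} to $I_1,\dots,I_8$. These intervals are disjoint, because $X^{0.2}=o(\Delta)$ and $x'<X/2$. We obtain $a_s=\bar a_s+O(X^{0.2})=\bar a_s(1+O(X^{-0.8}))$, and (A), (B) and (C) follow.
\end{proof}

\paragraph{The cells.}
For $i\in\{0,1,2\}$, $s\in[8]$ and $c\in\Z_{15}$, the part $W_i$ will contain a \emph{batch} $\cB(i,s,c)$ consisting of $k$ \emph{blocks}. We say that these blocks have \emph{type} $s$ and \emph{label} $c$. A block $b$ of type $s$ consists of $L_s$ cells of a common size $h_b$.

\begin{claim}\label{cl:cells}
The sizes $h_b$ can be chosen to be Paley numbers, with $h_b=z_s+O(Y)$ for every block $b$ of type $s$, so that $|W_i|=m_i$ for each $i$.
\end{claim}

\begin{proof}
Fix $i$, and consider the equation
\begin{equation}\label{eq:part}
\sum_{s=1}^8L_s\sigma_s=m_i.
\end{equation}
We have $m_i=(1+O(X^{-0.9}))m/3$ and $kz_s=\Theta(X^2)$. So rescaling the numbers $15kz_s$ in (C) gives a real solution $\sigma_s^*=15kz_s+O(X^{1.2})$.

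By Lemma~\ref{lem:eight}(2), the numbers $4L_s$ have greatest common divisor $D$, which divides $m_i$. Hence~\eqref{eq:part} also has a solution in integer multiples of $4$. Since $a_sL_s=4P$ for all $s$, we get another such solution by adding $\pm a_s$ to $\sigma_s$ and $\mp a_8$ to $\sigma_8$. We may therefore assume that $|\sigma_s-\sigma_s^*|\le a_s$ for $s\le7$. All the $L_s$ are $\Theta(X^7)$, so $\sigma_8-\sigma_8^*=O(X)$ as well. Thus, for every $s$,
\[|\sigma_s-15kz_s|=O(X^{1.2})=o\big(kY/\log^2X\big).\]
By (B) and Lemma~\ref{lem:sums}, $\sigma_s$ is a sum of $15k$ Paley numbers of size $z_s+O(Y)$. Use these as the sizes $h_b$ for the $15k$ blocks of type $s$ in $W_i$. Then $|W_i|=m_i$ by~\eqref{eq:part}.
\end{proof}

\paragraph{The tiles.}
Colour a pair of blocks from different parts red if their labels are congruent modulo $5$, and blue otherwise. Each such pair will be covered by tiles of its own colour. For distinct $s,s'\in[8]$, put
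\[N_{ss'}=\frac{\rho P}{a_sa_{s'}},\qquad\text{where $\rho=1$ for a red pair and $\rho=4$ for a blue pair.}\]
This is $\rho$ times a product of six Paley numbers, so it is a Hadamard order. It divides both $L_s$ and $L_{s'}$.

To cover a pair of families of cells by a \emph{grid of order $N$} means to split each family into sets of $N$ cells, and to form a tile from every two sets belonging to different families. The \emph{standard covering} of two blocks of distinct types $s,s'$ is a grid of order $N_{ss'}$. It puts each cell of the block of type $s$ in $L_{s'}/N_{ss'}=4a_s/\rho$ tiles. The standard covering of two blocks of the same type $s$ is a grid of order $N_{ss_0}$. It puts each of their cells in $4a_{s_0}/\rho$ tiles.

Every block has $6k$ red partners and $24k$ blue partners of each type. So if all coverings were standard, each cell in a block of type $s$ would lie in exactly
\[\nu_s=24k(7a_s+a_{s_0})\]
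tiles of each colour.

For two blocks of the same type $s$, and for $j\in\{1,2\}$, we define a \emph{$j$-modified covering} as follows. Split each block into $16/\rho$ groups of $\rho P/(4a_s)$ cells, and match the groups of one block with those of the other. The number of cells in a group equals both $\alpha_{s_0}N_{ss_0}$ and $\alpha_{s_j}N_{ss_j}$. Cover each matched pair of groups by a grid of order $N_{ss_j}$, and each unmatched pair by a grid of order $N_{ss_0}$. Every cell of the two blocks now lies in $(16/\rho-1)\alpha_{s_0}+\alpha_{s_j}$ of these tiles. This exceeds the count in the standard covering by
\[\mu_{s,j}=\alpha_{s_j}-\alpha_{s_0}.\]
The integers $\mu_{s,1}$ and $\mu_{s,2}$ are coprime by Lemma~\ref{lem:eight}(1). By (A) they are positive and $\Theta(\Delta)$.

\begin{claim}\label{cl:counts}
The coverings can be chosen so that every cell of every block $b$ lies in exactly $h_b-1$ red tiles and exactly $h_b$ blue tiles.
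\end{claim}

\begin{proof}
Fix a type $s$ and a colour, and write $\mu_j=\mu_{s,j}$. Each cell of a block $b$ of type $s$ needs $e_b$ tiles beyond the standard count, where $e_b=h_b-1-\nu_s$ for red and $e_b=h_b-\nu_s$ for blue. Since $k\lambda_s(a)=\nu_s+k(\mu_1+\mu_2)$, property (B) and Claim~\ref{cl:cells} give
\[e_b=k(\mu_1+\mu_2)+O(Y).\]
As $\mu_1$ and $\mu_2$ are coprime, there are integers $d_1(b),d_2(b)$ with $k\le d_1(b)<k+\mu_2$ and
\begin{equation}\label{eq:surplus}
e_b=\mu_1d_1(b)+\mu_2d_2(b).
\end{equation}
Both are $k+O(\Delta+Y/\Delta)=k+O(X^{0.48})=(1+o(1))k$.

Next we fix parities. Let $\Sigma_j$ be the sum of $d_j(b)$ over one batch. The sum of $e_b$ over the batch is even, because $k$ is even and all its terms have the same parity. So $\mu_1\Sigma_1+\mu_2\Sigma_2$ is even. As $\mu_1$ and $\mu_2$ are not both even, $(\Sigma_1,\Sigma_2)$ is congruent modulo $2$ to $(0,0)$ or to $(\mu_2,\mu_1)$. In the second case, add $(\mu_2,-\mu_1)$ to $(d_1(b),d_2(b))$ for one block $b$ of the batch. This preserves~\eqref{eq:surplus} and the estimates on $d_j(b)$. We may thus assume that $\Sigma_1$ and $\Sigma_2$ are even for every batch.

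For each $r\in\Z_{15}$, the triples
\[\{\cB(0,s,c),\ \cB(1,s,c+r),\ \cB(2,s,c+2r)\}\qquad(c\in\Z_{15})\]
partition the batches of type $s$. Since $2$ is invertible modulo $15$, no pair of batches occurs in such triples for two different values of $r$. The pairs of blocks from different batches of a triple are all red if $5\mid r$, and all blue otherwise. Put $(r_1,r_2)=(0,5)$ for red and $(r_1,r_2)=(1,2)$ for blue.

For $j\in\{1,2\}$ and each triple with $r=r_j$, Lemma~\ref{lem:degrees} gives a tripartite graph on the blocks of the triple with degrees $d_j(b)$. Give each edge of this graph the $j$-modified covering. Do this for all types and both colours, and give every other pair of blocks from different parts the standard covering. No pair is modified twice, so~\eqref{eq:surplus} gives the required counts.
\end{proof}

\paragraph{Checking the conditions.}
We now have a red and blue tiling of a set of size $m$ that satisfies (a), (b) and (c) of Lemma~\ref{lem:tiling}. For (d), consider a tile between a block $b$ of type $s$ and a block $b'$ of type $s'$, where possibly $s=s'$. By (A), its order is
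\[\frac{\rho P}{a_sa_{s'}}\big(1+O(\Delta/X)\big).\]
By (A), (B) and Claim~\ref{cl:cells}, and because $Y=O(k\Delta)$, we have $h_{b'}=192ka_{s'}(1+O(\Delta/X))$. The weight of the tile at a cell $U$ of $b$ is the product of these two numbers, namely
\[\rho\,\omega_U\big(1+O(\Delta/X)\big),\qquad\text{where }\omega_U=\frac{192kP}{a_s}.\]
So (d) holds with $\eta$ a suitable constant multiple of $\Delta/X=X^{-0.76}$. Finally, every cell has size $O(X^{1.5})$, whereas $(\eta\log m)^{-2}=\Theta(X^{1.52}/\log^2X)$. Hence (e) holds too, and Lemma~\ref{lem:tiling} gives $t(4m)\ge m-1$. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Other multiples of four}

The modulus in Theorem~\ref{thm:construction} comes mainly from the factor $4$ carried by each Paley number. Our method cannot reduce it to $4$, since the number of vertices is four times a sum of Hadamard orders. By Corollary~\ref{cor:seberry}, the following would be a consequence of Seberry's conjecture, but it may be considerably easier.

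\begin{problem}
Show that $\ex_2(n,K_4^-)=n/4-1$ for every sufficiently large multiple $n$ of $4$.
\end{problem}

\subsection{The remaining residue classes}

We have not determined $\ex_2(n,K_4^-)$ for all large $n$. By Theorem~\ref{thm:old}, doing so for $n\equiv3\pmod4$ would decide whether $n+1$ is a skew Hadamard order. We know of no such equivalence in the other classes, and the class $n\equiv1\pmod4$ is the only one that Theorem~\ref{thm:old} and Corollary~\ref{cor:seberry} leave open under Seberry's conjecture.

\begin{problem}
Decide whether $t(4k+1)=t(4k+2)=k$ for all large $k$, or at least for a set of $k$ of positive density.
\end{problem}

\end{document}
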